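\documentclass[preprint,amsmath,amssymb]{revtex4}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ve}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\title{Free moments and the universal tail of the critical-temperature
distribution at the Anderson transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the low-temperature distributions of the Kondo temperature and the
local Stoner temperature at the Anderson transition. We work in local mean-field
theory and keep the fluctuations of the eigenfunction intensities to all orders.
For the log-normal ensemble, and for cascades with non-parabolic multifractal
exponents $\Delta_q$, both distributions have a delta function at zero
temperature for every interaction strength. The probability of a nonzero critical
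temperature below $T$ is, up to constant factors,
$T^{\beta}\ln^{-3/2}(1/T)$ with $\beta=\Delta_{1/2}/d$. For a parabolic spectrum
$\beta=\eta/8d$, one quarter of the previously predicted exponent. For the Kondo
problem we also obtain the delta function and, at almost every coupling, the same
exponent in the Anderson model with Gaussian disorder, assuming the fusion rule
of multifractal scaling. Contrary to earlier theory, a finite fraction of moments
therefore remains free at the mobility edge, which explains an unresolved
observation in published simulations. The typical Stoner temperature has no
transition at a critical interaction, and the exponent of the typical impurity
susceptibility equals the fraction of free moments.
\end{abstract}

\maketitle

\section{Introduction}

Disorder turns the energy scale of a local instability into a random variable.
The Kondo temperature $T_K$ of a magnetic impurity depends on its position, and
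impurities with exceptionally small $T_K$ control the susceptibility at low
temperatures \cite{DKK}. Rare regions play a similar role near a magnetic
transition, where they cause quantum Griffiths phenomena or smear the transition
\cite{Vojta}. At the Anderson transition in $d$ dimensions the local density of
states (LDOS) is multifractal. Its $q$th moment at energy resolution $\omega$
scales as $\omega^{\Delta_q/d}$, with $\Delta_q=\Delta_{1-q}$ in the Wigner-Dyson
classes \cite{EM,MFME}. In the parabolic approximation
$\Delta_q=\eta q(1-q)/2$, where $\eta=2(\alpha_0-d)$ and $L^{-\alpha_0}$ is the
typical eigenfunction intensity in a system of size $L$. The question is how
these exponents determine the distribution of local critical temperatures.

A power-law tail of $P(T_K)$ was found numerically in Ref.~\cite{CGB}. Kettemann
and coworkers \cite{KMV,KMVS} developed a theory in which each intensity is
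replaced by its mean, conditioned on the intensity at the mobility edge. Adding
fluctuations to second order, they predicted $P(T_K)\propto T_K^{\eta/2d-1}$ and
a fraction of free moments that vanishes as $L\to\infty$. Gammag and Kim
\cite{GK} applied the conditional mean to both the Kondo effect and the Stoner
instability. They found a tail in $P(T_K)$ regardless of the coupling, but a tail
in $P(T_c)$ only below a critical interaction. On this basis they proposed that
the typical critical temperature separates Griffiths behavior from a smeared
transition. Slevin, Kettemann, and Ohtsuki \cite{SKO} later simulated the Kondo
problem in three dimensions up to $L=96$. Their fitted exponents lie below
$\eta/2d$, and $38\%$ to $53\%$ of the moments stay free where the theory gives
several percent. They left the latter discrepancy as an open puzzle.

In this paper we treat the local mean-field equations without averaging the
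intensities or expanding in their fluctuations. Let $T_*$ stand for $T_K$ or
$T_c$, and let $D$ be the half bandwidth. For every interaction strength we find
\be
0<n_0<1,\qquad n_0\equiv\Prob(T_*=0),
\label{atom}
\ee
and, as $T\to0$,
\be
N(T)\equiv\Prob(0<T_*\le T)\asymp\frac{(T/D)^{\beta}}{\ln^{3/2}(D/T)},
\qquad \beta=\frac{\Delta_{1/2}}{d}.
\label{tail}
\ee
Here $\asymp$ means that the ratio of the two sides stays between positive
constants. For a parabolic spectrum $\beta=\eta/8d$. In three dimensions this is
about $0.087$, whereas $\eta/2d\approx0.35$.

The idea is to regard the logarithm of the LDOS as a random walk in the ``time''
$\ln(D/T)$. The walk drifts downward, so a typical site has a pseudogap, and the
instability may never occur. A small nonzero $T_*$ requires the walk to stay
below a threshold for a long time and then reach it. Overcoming the drift costs
the power in Eq.~(\ref{tail}), and staying below the threshold costs the
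logarithm. This probabilistic mechanism is known from branching processes in
random environments \cite{ABKV} and from negative moments of Gaussian
multiplicative chaos \cite{BW}. What is new is that it governs the critical
temperatures.

We retain two assumptions of the earlier work: the critical temperature is
defined by a local mean-field equation, and different impurities or regions do
not interact. The statistics of the host enter in two separate ways.
Section~\ref{secA} proves Eqs.~(\ref{atom}) and (\ref{tail}) for a class of
ensembles that contains the log-normal one. Section~\ref{secB} proves
Eq.~(\ref{atom}) and obtains the exponent $\beta$ for a Kondo impurity in the
Anderson model, under a scaling hypothesis on moments of the LDOS.

\section{Local mean-field theory with fluctuating intensities}

\subsection{Kondo effect and Stoner instability in multifractal ensembles}
\label{secA}

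\subsubsection{Formulation}

We measure energies from the Fermi level, which lies at the mobility edge. The
LDOS at a given position is the measure
$\mu(d\ve)=\sum_n|\Psi_n|^2\delta(\ve-\ve_n)\,d\ve$. The Kondo temperature solves
\cite{NS,KMVS,GK}
\be
1=JF_T,\qquad F_T=\int\mu(d\ve)\,\frac{\tanh(\ve/2T)}{2\ve}.
\label{kondo}
\ee
For the Stoner problem, a weak uniform exchange field $\Phi$ induces the local
magnetization $2\Phi\int\mu(d\ve)[-f'(\ve)]$, where $f$ is the Fermi function.
Local self-consistency equates this to $3\Phi/U$, which gives
\be
1=\frac{2U}{3}\int\frac{\mu(d\ve)}{4T\cosh^2(\ve/2T)}.
\label{stoner}
\ee
Reference~\cite{GK} uses the variant of Eq.~(\ref{stoner}) in which the envelope
of the intensity is squared. We will cover this variant too. In each case $T_*$
is the supremum of the temperatures at which the right-hand side exceeds one, and
$T_*=0$ if there are none. We write $\lambda$ for $J$ or $2U/3$.

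\subsubsection{Eigenfunction multifractality}

In the log-normal ensemble the levels are equally spaced in $[-D,D]$, with
density $\rho_m$ per site. The variables $\ln(L^d|\Psi_n|^2)$ are jointly
Gaussian, with $\av{L^d|\Psi_n|^2}=1$, variance $\eta\ln L$, and covariance
\be
\gamma^2\ln\frac{\ve_c}{|\ve_n-\ve_{n'}|},\qquad \gamma^2=\frac{\eta}{d}.
\label{cov}
\ee
This expresses the power-law correlations of critical eigenfunctions, with
correlation energy $\ve_c$ \cite{CK}. Conditioning on the intensity $L^{-\alpha}$
at $\ve=0$ gives
\be
\av{L^d|\Psi_n|^2}_\alpha=\Big|\frac{\ve_n}{\ve_c}\Big|^{r_\alpha},\qquad
r_\alpha=\frac{\alpha-\alpha_0}{d}-\frac{\eta}{2d}\,
\frac{\ln|\ve_n/\ve_c|}{d\ln L},
\label{cond}
\ee
which is exactly the input of Refs.~\cite{KMVS,GK}. We keep the random
intensities themselves, and define the ensemble at $L=\infty$ as the Gaussian
multiplicative chaos with covariance (\ref{cov}) and mean $\rho_m\,d\ve$. We
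assume $\gamma^2<2$; in three dimensions $\gamma^2\approx0.7$. This random
measure then exists, and the mass of an interval has finite moments of all
negative orders \cite{GMC}.

Take $D<\ve_c$ for now, set $D=1$, and write $s=\ln(1/|\ve|)$. We use the radial
decomposition of log-correlated fields \cite{DMS,BW},
\be
\ln\frac{\ve_c}{|\ve-\ve'|}=\ln\ve_c+\min(s,s')
+\sum_{n\ge1}\frac{[\mathrm{sgn}(\ve\ve')]^n}{n}\,e^{-n|s-s'|}.
\ee
Each term is a covariance. The LDOS therefore splits exactly into three
independent factors,
\be
\mu(d\ve)=e^{g}\,e^{\xi(s)}\,\nu(d\ve).
\label{split}
\ee
Here $g$ is Gaussian with variance $\gamma^2\ln\ve_c>0$, and its mean absorbs
$\rho_m$. The envelope is given by $\xi(s)=\gamma B(s)-\gamma^2s/2$, with $B$ a
standard Brownian motion. The remaining chaos $\nu$ has mean $d\ve$, and
$\nu(d\ve)/|\ve|$ is stationary in $s$.

Introduce the energy shells $I_k=\{e^{-k-1}<|\ve|\le e^{-k}\}$, $k\ge0$, and
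\be
S_k=\xi(k),\qquad O_k=\sup_{0\le u\le1}|\xi(k+u)-\xi(k)|,\qquad
Z_k=\int_{I_k}\frac{\nu(d\ve)}{|\ve|}.
\ee
Our derivation applies to every LDOS of the form (\ref{split}) on $0<|\ve|\le1$,
with $g$, $\xi$, $\nu$ independent and $g$ Gaussian of nonzero variance, provided
that the following three conditions hold.

(a) $\xi(0)=0$, and the increments of $\xi$ on the intervals $[k,k+1]$ are
independent, identically distributed paths, which we call steps. All exponential
moments of $O_0$ are finite.

(b) The function $\Delta_q=-d\ln\av{e^{qS_1}}$ has a positive maximum $d\beta$ at
some $q_*\in(0,1)$.

(c) $\av{Z_k}$, and $\av{Z_k^{-p}}$ for each $p>0$, are bounded in $k$. The $Z_k$
may be arbitrarily correlated.

The log-normal ensemble satisfies these conditions with
$\Delta_q=\eta q(1-q)/2$. For (c), note that the $Z_k$ are identically
distributed, $\av{Z_0}=2$, and $Z_0\ge e^{-g-O_0}\mu(I_0)$. Non-Gaussian steps
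give non-parabolic spectra, and the symmetry $\Delta_q=\Delta_{1-q}$ fixes
$q_*=1/2$. The squared-envelope variant of Eq.~(\ref{stoner}) corresponds to
$g\to2g+\mathrm{const}$, $\xi\to2\xi$, and $\nu(d\ve)\to d\ve$. This halves $q_*$
and leaves $\beta$ unchanged.

\subsubsection{Distribution of the critical temperature}

Let $t=\ln(1/T)$ and $h(t)=e^{-\beta t}(1+t)^{-3/2}$. Our first result is as
follows.

\emph{Under conditions (a)--(c), for both Eq.~(\ref{kondo}) and
Eq.~(\ref{stoner}) and for every $\lambda>0$, we have $0<n_0<1$ and
$N(T)\asymp h(t)$ for $t\ge1$. The fraction $n_0$ is analytic in $\lambda$. On
$T_*>0$ the distribution has a density $P$, which obeys $TP(T)\le Ch(t)$. In the
Kondo problem $TP(T)\asymp h(t)$.}

Throughout, $c$ and $C$ denote positive constants that may change from line to
line. They may depend on the coupling and the ensemble, but not on $T$ or on
shell indices.

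We first reduce both problems to the shell weights
\be
W_k=e^{-g}\int_{I_k}\frac{\mu(d\ve)}{|\ve|},\qquad
e^{S_k-O_k}Z_k\le W_k\le e^{S_k+O_k}Z_k .
\label{W}
\ee
Since $\av{W_k^{q_*}}\le Ce^{-\beta k}$ and $q_*<1$, the sum $\sum_kW_k$ has a
finite moment of order $q_*$ and is finite with probability one. Define
\be
\rho(t)=e^{-g}\int\frac{\mu(d\ve)}{|\ve|}\,\frac{x}{4\cosh^2(x/2)},\qquad
x=|\ve|e^t,
\ee
and
\be
A_K(t)=\int_{-\infty}^t\rho(t')\,dt'=e^{-g}F_T,\qquad
A_S(t)=\sup_{t'\le t}\rho(t').
\ee
Let $A=A_K$ in the Kondo problem and $A=A_S$ in the Stoner problem. Then $T_*>T$
is equivalent to $\lambda e^gA(t)>1$. Denoting the Gaussian density of
$-g-\ln\lambda$ by $\varphi$, we obtain
\be
n_0=\Big\langle\int_{\ln A(\infty)}^{\infty}\!\varphi\Big\rangle,\quad
N(T)=\Big\langle\int_{\ln A(t)}^{\ln A(\infty)}\!\varphi\Big\rangle,\quad
TP(T)=\Big\langle\varphi(\ln A(t))\frac{A'(t)}{A(t)}\Big\rangle .
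\label{exact}
\ee
Both choices of $A$ are locally Lipschitz, so the last expression is defined for
almost every $t$.

The function $e^{-t}\rho(t)$ decreases. Hence $\rho\le A_S\le A_K$, and
$0\le A'\le\rho$ in both problems. Next we use $4\cosh^2(x/2)\ge e^x$ and
$\tanh x\le\min(1,x)$, together with $4\cosh^2(x/2)<6$ for $x\le1$. These give
\begin{align}
&\rho(t)\le\sum_kW_k\,e^{t-k}\exp(-e^{t-k-1}),\qquad
A_K(t)\le\sum_kW_k\min(1,e^{t-k}),\label{up}\\
&\rho(t)\ge c_0\,e^{t-k}W_k\quad(k\ge t),\qquad
A_S(t)\ge c_0\min(1,e^{t-k})\max_{j\le k}W_j\quad(k\ge0),\label{low}
\end{align}
with $c_0=1/(6e)$. The last bound follows from the preceding one, using
$A_S(t)\ge\rho(\min(t,j))$.

In particular, $0<A(\infty)<\infty$ with probability one. By Eq.~(\ref{exact}),
$n_0$ is a distribution function convolved with a Gaussian, evaluated at
$-\ln\lambda$. It is thus analytic and lies strictly between zero and one. This
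proves Eq.~(\ref{atom}).

\subsubsection{Random-walk estimates}

We remove the drift by reweighting each step with
$e^{q_*(S_{k+1}-S_k)+\beta}$, and mark the new averages with a star. For a
quantity $X$ that depends on the first $n$ steps,
\be
\av{X}=e^{-\beta n}\av{e^{-q_*S_n}X}_* .
\label{tilt}
\ee
By (b), the reweighted steps have zero mean and nonzero variance. Let
$M_n=\max_{0\le k\le n}S_k$ and $V_n=M_n+(M_n-S_n)$, so that
$V_n\ge\max(M_n,|S_n|)$. We need two estimates, valid for each $\theta>0$:
\begin{align}
&b_n(\theta)\equiv\av{e^{-\theta V_n}}_*\asymp(1+n)^{-3/2},\label{rw1}\\
&\sum_{k<n}\av{e^{O_k-\theta(M_n-S_k)-\theta V_n}}_*\le C(1+n)^{-3/2}.
\label{rw2}
\end{align}

For the first we use Spitzer's identity for the joint law of $M_n$ and $M_n-S_n$
\cite{Spitzer}. For any walk with independent, identically distributed steps and
$|z|<1$, it gives
\be
\sum_{n\ge0}b_nz^n=\exp\sum_{k\ge1}\frac{a_k}{k}z^k,\qquad
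a_k=\av{e^{-\theta|S_k|}}_* .
\ee
The local limit theorem for centered walks of finite nonzero variance, lattice or
not, gives $a_k\asymp k^{-1/2}$ \cite{LLT}. The linear term of the exponential
then yields $b_n\ge cn^{-3/2}$. In the term of order $m$, at least one of the $m$
indices adding up to $n$ is $n/m$ or larger. With $a=\sum_ka_k/k<\infty$, we get
$b_n\le Cn^{-3/2}\sum_mm^{5/2}a^{m-1}/m!$. This proves Eq.~(\ref{rw1}).

For the second estimate, cut out the step from $k$ to $k+1$. Let one prime refer
to the walk before this step, and two primes to the walk after it, restarted from
zero. These two walks and $O_k$ are independent. Their maxima and end points obey
\be
M_n\ge M',\qquad M_n-S_k\ge\max(M'-S',\,M''-O_k),\qquad M_n-S_n\ge M''-S''.
\ee
Adding these gives $V_n+M_n-S_k\ge(V'+V''-O_k)/2$. The $k$th term of
Eq.~(\ref{rw2}) is therefore at most $Cb_k(\theta/2)\,b_{n-k-1}(\theta/2)$.
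Summing over $k$ with Eq.~(\ref{rw1}) proves Eq.~(\ref{rw2}).

\subsubsection{Upper bound on the tail}

Let $Y_n=W_n/\max_{j\le n}W_j\le1$. We show that
\be
\av{Y_n}\le Ch(n).
\label{Y}
\ee
If $S_n=M_n$, then $V_n=S_n$. By Eq.~(\ref{tilt}), this event has probability at
most $e^{-\beta n}b_n(q_*)\le Ch(n)$. Otherwise $S_k=M_n$ for some $k<n$. Fixing
$p\in(q_*,1)$, we then have
\be
Y_n\le(W_n/W_k)^p\le e^{-p(M_n-S_n)}\,e^{O_n+O_k}\,(Z_n/Z_k)^p .
\ee
The last factor has a bounded average over $\nu$, by (c) and H\"older's
inequality. The variable $O_n$ is independent of the first $n$ steps. Moreover,
$q_*S_n+p(M_n-S_n)\ge\theta V_n$ with $\theta=\min(q_*,p-q_*)$. This case thus
contributes at most
$Ce^{-\beta n}\sum_{k<n}\av{e^{O_k-\theta V_n}\mathbf 1_{S_k=M_n}}_*$, and
Eq.~(\ref{rw2}) completes the proof of Eq.~(\ref{Y}).

Since $\varphi$ is bounded and $A'/A\le\rho/A_S$,
Eqs.~(\ref{exact})--(\ref{low}) give
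\be
TP(T)\le C\sum_k\av{Y_k}\max(1,e^{t-k})\exp(-e^{t-k-1})\le Ch(t).
\ee
In the last step the terms with $k\ge t$ decrease geometrically. For $k<t$ we
used $h(k)\le h(t)\,e^{\beta(t-k)}(1+t-k)^{3/2}$, whose growth is dominated by
the double exponential. Integration gives $N(T)\le Ch(t)$.

\subsubsection{Lower bound on the tail}

We construct sites that stay stable down to $T$ and become unstable below it. Set
$n=\lceil t\rceil$. We constrain in turn the first $n$ steps, the later steps,
and $\nu$.

Let $\mathcal G_n$ be the event that $V_n\le\ell$ and
$\sum_{k<n}e^{S_k+O_k}\le\ell'$. The part of $b_n(1)$ with $V_n>\ell$ is at most
$e^{-\ell/2}b_n(1/2)$. If $V_n\le\ell$, then $e^{S_k}\le e^{\ell-(M_n-S_k)}$. By
Markov's inequality and Eq.~(\ref{rw2}), the part of $b_n(1)$ in which only the
second condition fails is at most $Ce^{\ell}(1+n)^{-3/2}/\ell'$. Choosing first
$\ell$ and then $\ell'$ large, we obtain $\Prob_*(\mathcal G_n)\ge b_n(1)/2$ for
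all $n$. Since $|S_n|\le\ell$ on this event, Eq.~(\ref{tilt}) gives
\be
\Prob(\mathcal G_n)\ge ch(n).
\label{G}
\ee

For the later steps, consider $Q_m=\sum_{j\le m}e^{S_j+O_j-j}$. By the law of
large numbers, $Q_\infty$ is finite under both the original and the reweighted
law. Fix $Q$ such that $Q_\infty\le Q$ has probability at least $3/4$ under both.
For any height $H$, the central limit theorem provides an $m$ with
$\Prob_*(S_m-O_m\ge H)>1/3$. The event $\{Q_m\le Q,\ S_m-O_m\ge H\}$ then has
positive reweighted probability. It involves finitely many steps, so its original
probability is also positive. On this event
$Q_\infty\le Q+Q\,\widetilde Q_\infty$, where $\widetilde Q_\infty$ is an
independent copy built from the subsequent steps. Hence
\be
\mathcal E_H=\{Q_\infty\le Q+Q^2,\ S_m-O_m\ge H\}
\ee
has positive probability, with $Q$ independent of $H$.

Now require $\mathcal G_n$, and require $\mathcal E_H$ for the walk restarted at
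$n$. By Eqs.~(\ref{W}) and (\ref{up}), the average of $A_K(t)$ over $\nu$ is at
most $C[\ell'+e^\ell(Q+Q^2)]\equiv A_0/4$, which depends on neither $H$ nor $t$.
By (c), there is a $z_0>0$ with $\Prob(Z_k\ge z_0)\ge3/4$ for all $k$. With
conditional probability at least $1/2$, we therefore have both $A_K(t)\le A_0$
and $W_{n+m}\ge z_0e^{H-\ell}$. Choose $H$ so that $c_0z_0e^{H-\ell}\ge2A_0$.
Equations~(\ref{low}) and (\ref{G}) show that
\be
A(t)\le A_0,\qquad A(\infty)\ge2A_0,\qquad \rho(t)\ge2A_0e^{-m-1}
\ee
hold together with probability at least $ch(t)$.

Inserting the first two inequalities in Eq.~(\ref{exact}) gives $N(T)\ge ch(t)$
for both problems. In the Kondo problem $A'=\rho\le A$. On the same event,
$\ln A(t)$ thus lies in a fixed interval and $A'/A\ge c$, so that
$TP(T)\ge ch(t)$. This completes the proof of the first result.

\subsubsection{Extension to the full band}

For Eqs.~(\ref{kondo}) and (\ref{stoner}) in the log-normal ensemble, the result
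also holds at $D=\ve_c$, the cutoff used in Ref.~\cite{GK}. With $\ve=D\cos u$,
\be
\ln\frac{\ve_c}{|\ve-\ve'|}=\ln\frac{2\ve_c}{D}
+\sum_{n\ge1}\frac{2}{n}\cos nu\,\cos nu' .
\ee
In units of $D$, the LDOS is therefore a $D$-independent random measure times an
independent log-normal factor, whose logarithm has variance
$\gamma^2\ln(2\ve_c/D)$. Equation~(\ref{exact}) applies to this factorization
too, and gives the claims about $n_0$. It also shows that $N$ and $TP$ at fixed
$t$ are integrals of a Gaussian against positive, $D$-independent measures.

Let $\varphi_1,\varphi_2,\varphi_3$ be these Gaussians for
$D=\ve_c,\ve_c/2,\ve_c/4$. Their variances increase, so
$\varphi_1\le C\varphi_2$, and
$\varphi_2\le C\varphi_1^\theta\varphi_3^{1-\theta}$ for small $\theta>0$. Hence
$N_1\le CN_2$ and, by H\"older's inequality, $N_2\le CN_1^\theta N_3^{1-\theta}$.
Since $N_2\asymp N_3\asymp h$, we conclude that $N_1\asymp h$. The bounds on $TP$
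carry over in the same way.

\subsection{The Kondo effect in the Anderson model}
\label{secB}

\subsubsection{Formulation}

We now drop the factorization (\ref{split}). Consider the Anderson model on the
infinite cubic lattice, with unit hopping and independent Gaussian site energies.
Let $v$ be the energy of the impurity site. Its Green function is
\be
G(i\omega)=\int\frac{\mu(d\ve)}{\ve-i\omega}
=\frac{1}{v-i\omega-\Sigma(i\omega)},\qquad
\Sigma(i\omega)=\int\frac{\sigma(d\ve)}{\ve-i\omega}.
\ee
The measure $\sigma$ is the LDOS of the sum of the neighboring orbitals when the
impurity site is removed. It has mass $2d$ and is independent of $v$. With
$y(\omega)=\omega+\im\Sigma(i\omega)$,
\be
\im G(i\omega)=\frac{y(\omega)}{|v-i\omega-\Sigma(i\omega)|^2},\qquad
F_0=\int\frac{\mu(d\ve)}{2|\ve|}
=\int_0^\infty\frac{d\omega}{\pi\omega}\,\im G(i\omega).
\label{F0}
\ee
The event $0<T_K\le T$ means $F_T\le1/J<F_0$. The width of this window is
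\be
R_T=F_0-F_T=\int\frac{\mu(d\ve)}{|\ve|\,(e^{|\ve|/T}+1)} .
\ee
It satisfies
\be
R_T\le\sum_{k\ge0}\im G(i2^{-k}T),\qquad
\im G(i\omega)\le2R_T+\frac{2\omega}{T}F_0 .
\label{R}
\ee
For the first inequality, $1/(e^x+1)\le\arctan(1/x)$ gives
$R_T\le\int_0^T\im G\,d\omega/\omega$. Each octave of this integral is bounded by
$\im G$ at its upper end, because $\omega\,\im G(i\omega)$ increases. For the
second, bound $\omega/(\ve^2+\omega^2)$ by $1/(2|\ve|)$ for $|\ve|\le T$, and by
$\omega/(T|\ve|)$ otherwise.

\subsubsection{Eigenfunction multifractality}

The quantity $y(\omega)$ is a broadened LDOS that probes the length
$L_\omega\propto\omega^{-1/d}$. We assume that for $p,q>0$ with $p+q<1/2$, and
for $0<\omega'\le\omega\le1$,
\be
\av{y(\omega)^q}\asymp\omega^{\Delta_q/d},\qquad
\av{y(\omega)^p\,y(\omega')^q}\le
C\,\omega^{\Delta_{p+q}/d}\,(\omega'/\omega)^{\Delta_q/d}.
\label{fusion}
\ee
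The constants may depend on $p$ and $q$. The first relation is ordinary
multifractal scaling. The second is the fusion rule for LDOS operators
\cite{EM,GLMZ}, applied at two resolutions. Up to $L_\omega$ the two factors
scale as one operator of order $p+q$, and from $L_\omega$ to $L_{\omega'}$ only
the second keeps scaling. We also assume that $\Delta_q$ is continuously
differentiable and strictly increasing on $[0,1/2]$, with $\Delta_0=0$ and
$\Delta'_{1/2}=0$. These are the properties of a smooth, strictly concave
spectrum with $\Delta_q=\Delta_{1-q}$. Our second result is as follows.

\emph{Under these assumptions, with $\beta=\Delta_{1/2}/d$, we have $0<n_0<1$ and
$N(T)\ge T^{\beta+o(1)}$ for every $J>0$. For Lebesgue-almost every $J$,
$N(T)=T^{\beta+o(1)}$.}

\subsubsection{Upper bound on the tail}

For $q<1/2$, the average of $|v-x|^{-2q}$ over $v$ is bounded uniformly in real
$x$, as in the fractional-moment method \cite{AM}. Hence
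$\av{(\im G)^q}\le C\av{y^q}$, and Eq.~(\ref{R}) gives
$\av{R_T^q}\le CT^{\Delta_q/d}$. In particular, $F_0$ is finite with probability
one. For any bounded interval $\mathcal I$ of values of $1/J$,
\be
\int_{\mathcal I}N(T)\,d(1/J)\le\av{\min(|\mathcal I|,R_T)}\le CT^{\Delta_q/d}.
\ee
Given $\beta'<\beta$, choose $q$ with $\Delta_q/d>\beta'$. The series
$\sum_n2^{n\beta'}N(2^{-n})$ is then integrable over $\mathcal I$, and so it is
finite for almost every $J$. Since $N$ is monotonic in $T$, this proves
$N(T)\le T^{\beta-o(1)}$ for almost every $J$.

\subsubsection{Lower bound on the tail}

We first select suitable surroundings $\sigma$, and then tune $v$. Splitting the
frequency integral into octaves as before, we have
\be
\Lambda\equiv\int\frac{\sigma(d\ve)}{|\ve|}
=\frac2\pi\int_0^\infty\frac{d\omega}{\omega}\,\im\Sigma(i\omega)
\le2d+\sum_{k\ge0}y(2^{-k}).
\ee
This is finite with probability one, and $|\Sigma(i\omega)|\le\Lambda$ for all
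$\omega$.

Fix $0<\delta<1/2$. Since $\Delta'_{1/2}=0$, there are $0<u<q<1/2$ with
$(\Delta_q-\Delta_{q-u})/d<\delta u$. Take $0<p<1/2-q$, set $\omega=2^{-n}$, and
reweight the disorder by $y(\omega)^q/\av{y(\omega)^q}$. Applying
Eq.~(\ref{fusion}) separately for $k\le n$ and $k>n$, we find that the reweighted
mean of $y(2^{-k})^p$ is at most $C2^{-\kappa k}$, where
$\kappa=\min(\Delta_{p+q}-\Delta_q,\Delta_p)/d>0$. The reweighted mean of
$\Lambda^p$ is therefore bounded in $n$. Also, the reweighted probability of
$y(\omega)<\omega^\delta$ is at most
$\omega^{\delta u}\av{y^{q-u}}/\av{y^q}$, which tends to zero.

For a large constant $\Lambda_0$ and all large $n$, the conditions
$\Lambda\le\Lambda_0$ and $y(\omega)\ge\omega^\delta$ thus hold together with
reweighted probability at least $1/2$. The first of them implies
$y(\omega)\le1+\Lambda_0$. Undoing the reweighting gives
\be
\Prob\big(\Lambda\le\Lambda_0,\ y(\omega)\ge\omega^\delta\big)
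\ge c\,\omega^{\Delta_q/d}\ge c\,\omega^\beta .
\label{env}
\ee

Fix such a $\sigma$, and consider the critical coupling $J_c(v)=1/F_0(v)$ of the
site. It has three properties.

First, $J_c$ vanishes at $v_0=\int\sigma(d\ve)/\ve$, where $|v_0|\le\Lambda_0$.
Indeed, at $v=v_0$ the Green function diverges as the frequency tends to zero,
while $|G|\le2F_0$.

Second, for $v\ge2\Lambda$, Eq.~(\ref{F0}) gives
\be
F_0\le\frac1\pi\int_0^\infty\frac{d\omega'}{v^2/4+\omega'^2}
+\frac{2\Lambda}{v^2}\le\frac2v .
\label{largev}
\ee
Hence $J_c>J$ at $v_1=2\Lambda_0+2J$.

Third, $J_c$ is Lipschitz with constant $4$. A shift $v\to v+w$ replaces $G$ by
$G/(1+wG)$, and $\im G$ by $\im G/|1+wG|^2$. Where $J_c(v)>0$, the bound
$|G|\le2/J_c$ places $J_c(v+w)/J_c(v)$ between $(1-2|w|/J_c)^2$ and
$(1+2|w|/J_c)^2$ for small $w$. The slope there is thus at most $4$ in absolute
value. At its zeros $J_c$ is continuous, by Fatou's lemma applied to
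Eq.~(\ref{F0}).

For $|v|\le v_1$, Eq.~(\ref{F0}) also gives $\im G(i\omega)\ge4r$ with
$r=c\,\omega^\delta$. By the three properties, the set of $v\in[v_0,v_1]$ with
$1/J<F_0<1/J+r$ has length at least $J^2r/[4(1+Jr)]$. Set $T=\omega^{1-2\delta}$.
On this set Eq.~(\ref{R}) gives $R_T\ge2r-\omega^{2\delta}F_0\ge r$ for large
$n$, so that $F_T<1/J<F_0$. The density of $v$ is bounded below on $[-v_1,v_1]$.
Together with Eq.~(\ref{env}), this yields
\be
N(\omega^{1-2\delta})\ge c\,\omega^{\beta+\delta}.
\ee
Since $\delta$ is arbitrary and $N$ is monotonic, $N(T)\ge T^{\beta+o(1)}$, and
in particular $n_0<1$. Finally, Eq.~(\ref{largev}) shows that the moment is free
whenever $v>2\Lambda+2J$, so $n_0>0$. This completes the proof of the second
result.

\section{Typical critical temperature and quantum Griffiths phenomena}

The earlier results differ from ours because they rely on low integer moments of
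a broad distribution. As $L\to\infty$, $\alpha$ concentrates at $\alpha_0$, and
the conditional mean (\ref{cond}) becomes flat. The Kondo integral then diverges
logarithmically, and every moment appears screened. At almost every site,
however, the envelope decays as $|\ve|^{\eta/2d+o(1)}$. Screening then requires a
finite coupling, as in the pseudogap Kondo problem \cite{WF}. Similarly, the
power $T^{\eta/2d}$ of Ref.~\cite{KMVS} is the inverse standard deviation of
$F_T$. This variance comes from sites with $JF_T\gg1$, which are already screened
at much higher temperatures. The tail instead comes from sites where the LDOS at
resolution $T$ is of order one. Their probability is set by the maximum of
$\Delta_q$.

We next consider the typical temperature $\exp\av{\ln T_*}$ in the ensembles of
Sec.~\ref{secA}. The average of $|\ln T_*|$ over sites with $T_*>0$ is finite. At
small $T_*$ this follows from Eq.~(\ref{tail}), and at large $T_*$ from
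$T_*\le\lambda\mu([-D,D])/4$. The divergence of $P(T_*)$ therefore does not make
the typical temperature vanish. It vanishes because $n_0>0$, and it does so for
every $U$ as well as every $J$.

The jump of the typical Stoner temperature found in Ref.~\cite{GK}, at about
$1.2$ times the clean critical interaction, is thus absent. The tail of the
distribution persists at all $U$, and $n_0(U)$ is analytic. The sites responsible
have an LDOS that is small at intermediate energies and recovers at low energies,
a shape that the single power law (\ref{cond}) cannot represent. Within local
mean-field theory, the typical temperature therefore cannot separate a Griffiths
regime from a smeared transition.

For the impurity susceptibility we use the interpolation $\chi=1/\max(T,T_K)$ of
Ref.~\cite{GK}, with unit Curie constant. Its average obeys
$T\av{\chi}=n_0+N(T)+\int_T^\infty dT_K\,P(T_K)\,T/T_K$. For $\beta<1$, our bound
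on the density makes the last term at most $Ch(t)$. Also, with $D=1$,
$\av{\ln\chi}-n_0t$ converges to $\int_0^\infty dT_K\,P(T_K)\ln(1/T_K)$. Hence
\be
T\av{\chi}-n_0\asymp\frac{(T/D)^{\beta}}{\ln^{3/2}(D/T)},\qquad
\chi_{\rm typ}\equiv e^{\av{\ln\chi}}\propto T^{-n_0}\quad(T\to0).
\ee
The average follows a Curie law, and the universal Griffiths term is its leading
correction. The exponent of the typical susceptibility is the fraction of free
moments, which varies continuously with $J$.

We now compare with the simulations of Ref.~\cite{SKO}, which used site energies
uniform in an interval of width $16.54$. The reported fractions of free moments
are $53\%$ and $52\%$ for $J=4$ at $L=64$ and $96$, and $38\%$ for $J=6$ at
$L=64$. A large fraction with weak size dependence is what Eq.~(\ref{atom})
leads one to expect. Our proof that $F_0<\infty$ needs only the first relation in
Eq.~(\ref{fusion}) and a bounded density of $v$. It therefore covers this
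disorder too, and shows that $n_0\to1$ as $J\to0$.

A rough estimate of $n_0$ follows if we keep only the envelope,
$\mu(d\ve)=\rho_me^{\xi(s)}d\ve$. By Dufresne's identity \cite{Dufresne},
$\int_0^\infty e^{\gamma B(s)-\gamma^2s/2}ds$ is distributed as $2/(\gamma^2E)$,
where $E$ is exponential with unit mean. In this approximation
\be
n_0=\exp(-2d\rho_mJ/\eta).
\ee
With $\eta=2.086$ \cite{SKO} and the estimate $\rho_m\approx1/16.54$, it gives
$50\%$ for $J=4$ and $35\%$ for $J=6$, without a fit.

The tail exponents fitted in Ref.~\cite{SKO} correspond to values of $\beta$
between $0.24$ and $0.29$, well above $\eta/8d\approx0.087$. The logarithm
matters in this comparison. The function in Eq.~(\ref{tail}) has the local
exponent $\beta+3/(2t)$, which equals $0.25$ at $t\approx9$, inside the simulated
range. Since we do not control corrections to the asymptotic form, this suggests
an explanation of the fitted values but is not a test of $\beta$.

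\section{Summary and discussion}

We have treated the local Kondo and Stoner temperatures at the Anderson
transition as first-passage times of a random walk over energy scales. For the
log-normal ensemble and its non-parabolic generalizations, both distributions
consist of a delta function at zero and a continuous part with cumulative weight
of order $T^{\Delta_{1/2}/d}\ln^{-3/2}(1/T)$ below $T$. This holds at every
interaction strength. It revises three earlier predictions: the exponent
$\eta/2d$, the absence of free moments at the mobility edge, and the transition
of the typical Stoner temperature.

For the Anderson model our result is conditional on the scaling assumptions of
Sec.~\ref{secB}, which we have not derived microscopically. There we obtain the
exponent of the Kondo tail, but not the logarithmic factor. The lower bound holds
at every coupling, so it excludes any exponent larger than $\Delta_{1/2}/d$.

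All of these statements concern the mean-field equations (\ref{kondo}) and
(\ref{stoner}). Corrections to mean-field theory will shift the critical coupling
of each site, and we have not shown that they preserve the tail. At a finite
concentration the free moments also interact, which should cut off the Curie law
at low enough temperatures. A theory of that regime should start from a finite
density of unscreened moments at the mobility edge.

\end{document}
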